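\documentclass{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}

\begin{document}
\title{Cubic twists with a fixed number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the elliptic curves $E_D:x^3+y^3=D$ as $D$ runs over the integers with exactly $t$ prime factors. We show that the $3^\infty$-Selmer group has corank at most one outside a proportion $O(t^2(2/3)^t)$ of them. Up to these exceptions, $L(E_D,1)$ is nonzero whenever the root number allows it, and $D$ is then not a sum of two rational cubes. For products of $t$ primes congruent to $1$ modulo $3$, where Rodriguez-Villegas--Zagier and Rosu expressed $L(E_D,1)$ through the square of a trace of theta values, the exceptional proportion is $O(t^2 3^{-t/2})$.
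\end{abstract}

\section{Introduction}

Which positive integers $D$ admit a solution of
\begin{equation}\label{main}
x^3+y^3=D,\qquad x,y\in\QQ\,?
\end{equation}
For cube-free $D>2$ there is one exactly when the elliptic curve $E_D:x^3+y^3=Dz^3$ has positive rank. The rank is at most
\[
r(D)=\operatorname{corank}_{\ZZ_3}\operatorname{Sel}_{3^\infty}(E_D/\QQ).
\]
Let $D$ be square-free and prime to $3$. By the root number formula of \cite{BS} and the parity theorem of \cite{DD}, $r(D)$ is even for $D\equiv1,2,5\bmod 9$ and odd for $D\equiv4,7,8\bmod 9$. One expects $r(D)\le1$ almost always, so that the class of $D$ modulo $9$ should almost always decide \eqref{main}.

Primes $p\equiv2,5\bmod9$ other than $2$ are not sums of two cubes, by classical descent. Primes $p\equiv4,7,8\bmod 9$ are, by the recent proofs of Sylvester's conjecture due to Yin and Burungale--Tian (see \cite{BT2}). For $p\equiv1\bmod9$ both outcomes occur, and Rodriguez-Villegas and Zagier \cite{RZ} gave formulas for $L(E_p,1)$. Rosu \cite{Ro} extended these to composite $D$. In particular, if $D$ is a product of $t$ distinct primes congruent to $1$ modulo $3$, her normalized central value is
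\[
S_D=T_D^2/(-3)^{t+2},
\]
where $T_D$ is a trace of values of theta functions at a CM point. Such formulas test one $D$ at a time, and do not say how often $T_D$ vanishes.

For $D$ running over all integers, Alp\"oge, Bhargava and Shnidman \cite{ABS} found the average size of the $2$-Selmer group. Koymans and Smith \cite{KS} found the distribution of the $3$-Selmer group, which gives $r(D)=0$ for at least $63.9\%$ of the twists of even sign. These results stop at one descent, and they do not apply to the integers with $t$ prime factors, which have density zero.

In this paper we fix $t$, as Gerth \cite{Ge} did for class groups, and carry out about $t$ successive descents. Our main result is:

\begin{Thm}\label{thm1}
Among the square-free integers prime to $3$ with $t$ prime factors, exactly $m$ of them congruent to $1$ modulo $3$, those with $r(D)\ge2$ have upper density
\[
O\big(t^2(3^{-t/2}+3^{-m})\big).
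\]
Among all positive integers with exactly $t$ distinct prime factors, they have upper density $O(t^2(2/3)^t)$. The integers are ordered by size and the implied constants are absolute.
\end{Thm}

Burungale and Tian \cite{BT1} proved that a CM elliptic curve over $\QQ$ whose $p^\infty$-Selmer group is finite for some prime $p$ has nonzero central value. Together with parity, Theorem \ref{thm1} therefore gives:

\begin{cor}\label{cor}
Outside a subset of upper density $O(t^2(2/3)^t)$, the integers $D$ with $t$ prime factors satisfy:
\begin{enumerate}
\item[(i)] if $D\equiv1,2,5\bmod9$, then $L(E_D,1)\ne0$ and \eqref{main} has no solution;
\item[(ii)] if $D\equiv4,7,8\bmod9$, then $r(D)=1$.
\end{enumerate}
Among the products $D\equiv1\bmod9$ of $t$ distinct primes congruent to $1$ modulo $3$, those with $T_D=0$ have upper density $O(t^23^{-t/2})$.
\end{cor}

The implication from $r(D)=1$ to analytic and algebraic rank one has been announced in \cite{FW} and \cite{OA}; see also \cite{BT3}. We do not use it. If one grants it, then \eqref{main} is solvable in case (ii), and the sums of two cubes have upper and lower density $\frac12+O(t^2(2/3)^t)$ among the integers with $t$ prime factors.

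The conjectured density of exceptions is zero for every $t$. We do not prove this, and in particular we obtain nothing new for primes. Our argument is also not uniform enough to let $t$ grow like $\log\log D$.

Theorem \ref{thm1} comes from a result in which all prime factors but the largest may lie in arbitrary sets. Let $K=\QQ(\sqrt{-3})$. Call a square-free $D$ prime to $3$ \emph{generic} if, for any two distinct primes $p,p'\mid D$, no cyclic cubic extension of $K$ is both unramified outside $3pp'$ and split at all primes of $K$ dividing $D/pp'$.

\begin{Thm}\label{thm2}
For every $t\ge2$ there are $n$ and $Z$ with the following property. Let $Q_1,\dots,Q_{t-1}$ be disjoint sets of primes at most $y$, each with at least $n$ elements and each contained in one nonzero class modulo $3$. Let $x\ge y^Z$, and let $Q_t$ consist of all primes of $[x,2^{1/t}x)$ in one nonzero class modulo $3$. Then the proportion of $(p_i)\in\prod Q_i$ for which $D=p_1\cdots p_t$ is generic and $r(D)\ge2$ is $O(t^23^{-t/2})$, with an absolute implied constant.
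\end{Thm}

Here is the plan of the proof. We bound $r(D)$ by the corank of a matrix over $\ZZ_3[\sqrt{-3}]$ whose entries are series in the Milnor numbers of the primes dividing $D$. Each term in its $k$-th digit involves at most $k+1$ primes. Global reciprocity expresses the terms that involve $k+1$ given primes through the Frobenius of the largest one, up to functions of fewer primes. A counting argument shows that this Frobenius has too many possible values to correlate with such functions. As a result, a kernel vector survives two further digits with probability at most $1/3$.

The strategy of passing from one Selmer level to the next on a grid of twists, by isolating a symbol of top order, is due to Smith \cite{Sm}. The presentation of the Galois group is Koch's \cite{Ko}. Milnor numbers of primes and the associated Alexander matrices were developed by Morishita \cite{Mo}; for the field $K$ see \cite{AMM}. Lemma \ref{cyclic} is an analogue of Milnor's cyclic symmetry for links \cite{Mi}, and cylinder intersections come from \cite{BNS}. Working modulo functions of fewer primes lets us avoid any condition that lower symbols vanish, and any large sieve.

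\section{Background}

Let $\omega$ be a primitive cube root of unity, $\lambda=\omega-1$ and $\OO=\ZZ_3[\omega]$, so that $\OO/\lambda=\FF_3$. Write $G_K$ for the absolute Galois group of $K$. From now on $D$ is square-free and prime to $3$.

\subsection{The Galois character}

The Tate module $T_3E_D$ is free of rank one over $\OO$, and $G_K$ acts on it by a character $\rho=\rho_D$. For a suitable normalization of the complex multiplication,
\[
\rho_D(\sigma)=\rho_1(\sigma)\cdot\sigma(D^{1/3})/D^{1/3}.
\]
The character $\rho_1$ is unramified outside $3$. It takes values in $1+\lambda\OO$, since the flexes of the Fermat cubic are defined over $K$. A \emph{cocycle} is a continuous map $\xi$ to $\OO$ with $\xi(gh)=\xi(g)+\rho(g)\xi(h)$. The pair $(\xi,\rho)$ is a homomorphism to $\OO\rtimes(1+\lambda\OO)$, so it factors through a pro-$3$ group.

The group $K_\lambda^\times/K_\lambda^{\times3}$ has dimension $4$. We may thus fix $g_1,\dots,g_4$ in a decomposition group at $\lambda$ which minimally generate its maximal pro-$3$ quotient.

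\begin{Lem}\label{cocycles}
\begin{enumerate}
\item[(i)] The cocycles on the Galois group of the maximal extension of $K$ unramified outside $3D$ form an $\OO$-module of rank at least $r(D)+1$.
\item[(ii)] There is $\kappa\in\OO^4\setminus\lambda\OO^4$, depending only on $D$ modulo $9$, such that $\sum_j\kappa_j\xi(g_j)=0$ for every cocycle $\xi$.
\end{enumerate}
\end{Lem}

\begin{proof}
The curve $E_D$ is isogenous to its quadratic twist by $-3$, so its $3^\infty$-Selmer group over $K$ has $\OO$-corank $r(D)$. Hence the $H^1$ of the group in (i) has rank at least $r(D)$. The coboundaries have rank one.

Over $K_\lambda$ the groups $H^0$ and $H^2$ have rank zero, by finiteness of the torsion of $E_D(K_\lambda)$ and local duality. By the Euler characteristic formula $H^1$ has rank $2$. The local cocycles thus have rank $3$, and their values at the four $g_j$ satisfy a primitive linear relation. The local character depends only on $D$ modulo $9$, because $1+9\ZZ_3$ consists of cubes.
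\end{proof}

\subsection{Generators and relations}

For each prime $\pp$ of $K$ above a prime $p\ne3$, fix a decomposition group in $G_K$. In it fix a Frobenius element $y_\pp$ and an inertia element $x_\pp$ with $x_\pp(p^{1/3})=\omega p^{1/3}$. Fix also $x_{z_1},x_{z_2}\in G_K$ whose images generate $\Gal(K(\omega^{1/3},\lambda^{1/3})/K)$.

Let $\Sigma$ be a finite set of rational primes other than $3$. Let $G_\Sigma$ be the Galois group of the maximal pro-$3$ extension of $K$ unramified outside $3$ and $\Sigma$. The \emph{letters} are $z_1,z_2$ and the primes of $K$ above $\Sigma$. By Kummer theory, the elements $x_a$ attached to the letters $a$ minimally generate $G_\Sigma$. Write $G_\Sigma=F/R$ with $F$ the free pro-$3$ group on the $x_a$. Choose any lifts to $F$ of the $y_\pp$ and $g_j$, keep the same names for them, and put
\[
s_\pp=y_\pp x_\pp y_\pp^{-1}x_\pp^{-\mathrm{N}\pp}\in R.
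\]

\begin{Lem}\label{presentation}
The $s_\pp$ generate $R$ as a closed normal subgroup, and
\[
\prod_\pp s_\pp\equiv s_0(g_1,\dots,g_4)\mod R^3[R,F],
\]
where $s_0$ is a fixed element of the Frattini subgroup of the free pro-$3$ group of rank $4$.
\end{Lem}

\begin{proof}
We recall the argument of \cite[Chapters 6 and 11]{Ko}. The maximal pro-$3$ quotient of each decomposition group has a minimal presentation with one relator. This is $s_\pp$ at $\pp$, and we call it $s_0$ at $\lambda$. As $K$ has class number one and contains $\omega$, the group $H^2(G_\Sigma,\FF_3)$ injects into the Brauer group of $K$, and hence into the sum of the local $H^2$ at $\lambda$ and the $\pp$. It is dual to $R/R^3[R,F]$, so the local relators normally generate $R$.

Pairing with a local relator is the local invariant up to sign. The sign is the same at all $\pp$, as one sees on the cup product of the Kummer class of $p$ with the unramified character taking $y_\pp$ to $1$. The sum of the invariants of a global class is zero. This gives the congruence, after replacing $s_0$ by its inverse if necessary, and the congruence makes the relator at $\lambda$ redundant.
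\end{proof}

\subsection{The Magnus expansion}

The map $x_a\mapsto1+X_a$ embeds $F$ in the units of the ring of noncommutative power series over $\ZZ_3$. We write $\varepsilon_w(f)$ for the coefficient of the word $w$ in a series $f$. The $\varepsilon_w(y_\pp)$ are the \emph{Milnor numbers}. They depend on the lifts, but this will not matter.

Let $I$ be the augmentation ideal of $\FF_3\langle\langle X_a\rangle\rangle$, and let $F_j=\{g\in F:g-1\in I^j\}$. Then $F_2$ is the Frattini subgroup and $[F_i,F_j]\subset F_{i+j}$. Let $\rr$ be the closed two-sided ideal of $\FF_3\langle\langle X_a\rangle\rangle$ generated by $R-1$. It is generated by the elements
\[
\theta_\pp=y_\pp x_\pp-x_\pp^{\mathrm{N}\pp}y_\pp=(s_\pp-1)x_\pp^{\mathrm{N}\pp}y_\pp .
\]
Since $\mathrm{N}\pp\equiv1\bmod3$, for words $w$ without repeated letters we have
\begin{equation}\label{theta}
\varepsilon_w(\theta_\pp)=\varepsilon_w(y_\pp X_\pp-X_\pp y_\pp)\quad\text{in }\FF_3 .
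\end{equation}
This vanishes unless $w$ contains $\pp$ and at least one other letter. Every $f\in\rr$ is a convergent sum of terms $\gamma_\pp(w_1,w_3)X_{w_1}\theta_\pp X_{w_3}$ with $\gamma_\pp(w_1,w_3)\in\FF_3$. So for $w$ without repeated letters,
\begin{equation}\label{ideal}
\varepsilon_w(f)=\sum_{\substack{w=w_1w_2w_3\\ |w_2|\ge2}}\ \sum_{\pp\text{ in }w_2}\gamma_\pp(w_1,w_3)\,\varepsilon_{w_2}(\theta_\pp).
\end{equation}
If $f\in I\rr+\rr I$, we may take $\gamma_\pp(\emptyset,\emptyset)=0$.

\subsection{The Chebotarev density theorem}

\begin{Lem}\label{cheb}
Let $L/\QQ$ run over Galois extensions of bounded degree such that $K\subset L$ and $[L:K]$ is a power of $3$. For each conjugacy class $C$, the number of primes up to $x$ with Frobenius in $C$ is asymptotic to $\frac{|C|}{[L:\QQ]}\operatorname{Li}(x)$, uniformly as $\log x/\log|\operatorname{disc}L|\to\infty$.
\end{Lem}

\begin{proof}
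Thorner and Zaman \cite[\S1]{TZ} prove this for all Galois fields of bounded degree, with a secondary term when $\zeta_L$ has a Landau--Siegel zero. Such a zero is real and simple. The nontrivial irreducible characters of the $3$-group $\Gal(L/K)$ have entire $L$-functions and come in distinct complex conjugate pairs. So the real zeros of $\zeta_L/\zeta_K$ have even order. As $\zeta_K$ has no zero in $(0,1)$, there is no secondary term.
\end{proof}

For $L$ of bounded degree, $\log|\operatorname{disc}L|$ is at most a constant times the sum of $\log p$ over the ramified primes.

\section{$r(D)$ and a matrix of Milnor numbers}\label{matrix}

Suppose that $\Sigma$ contains the primes dividing $D$. Let $\mathcal A$ consist of $z_1,z_2$ and the primes $\pp\mid D$. For $a\in\mathcal A$ put $\delta_a=(\rho(x_a)-1)/\lambda\in\OO$, so that $\delta_\pp=1$. For a word $w=a_1\cdots a_j$ put $\rho_w=\lambda^j\delta_{a_1}\cdots\delta_{a_j}$.

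We define a matrix $N=N(D)$ over $\OO$ with columns indexed by $\mathcal A$. It has one row for each $\pp\mid D$ and one further row, indexed by $0$. As linear forms in $v\in\OO^{\mathcal A}$, the rows are
\begin{equation}\label{rows}
N_\pp(v)=\sum_{w,a}\varepsilon_{wa}(y_\pp)\,\rho_w\,(v_a-\delta_av_\pp),\qquad
N_0(v)=\sum_{j=1}^4\kappa_j\sum_{w,a}\varepsilon_{wa}(g_j)\,\rho_w\,v_a .
\end{equation}
Here $a$ runs over $\mathcal A$ and $w$ over all words in $\mathcal A$, including the empty word.

For $k\ge1$ define subspaces of row and column vectors over $\FF_3$ by
\[
W_k=\{u\bmod\lambda: uN\equiv0\bmod\lambda^k\},\qquad
V_k=\{v\bmod\lambda: Nv\equiv0\bmod\lambda^k\}.
\]
They decrease with $k$. There is one more column than there are rows, so the Smith normal form gives
\begin{equation}\label{dims}
\dim V_k=\dim W_k+1 .
\end{equation}

We call $D$ \emph{good} if the following conditions on $N\bmod\lambda$ hold:
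\begin{enumerate}
\item[(a)] for any two distinct primes $p,p'\mid D$, the only $v\in V_1$ with $v_\pp=0$ for all $\pp\mid D/pp'$ is $v=0$;
\item[(b)] $N_0\not\equiv0\bmod\lambda$.
\end{enumerate}

\begin{Prop}\label{reduction}
Let $D$ have at least two prime factors. If $r(D)\ge2$, then $\dim W_k\ge2$ for all $k$. If $D$ is generic, then it is good.
\end{Prop}

\begin{proof}
Let $\xi$ be a cocycle as in Lemma \ref{cocycles}(i). It is determined by the values $v_a=\xi(x_a)$ for $a\in\mathcal A$, since $\xi(x_a)=0$ and $\rho(x_a)=1$ for the other letters. Substitute the matrices $\left(\begin{smallmatrix}\rho(x_a)&\xi(x_a)\\0&1\end{smallmatrix}\right)$ in the Magnus expansion of $g\in F$. This gives
\[
\xi(g)=\sum_{w,a}\varepsilon_{wa}(g)\rho_wv_a,\qquad
\frac{\rho(g)-1}{\lambda}=\sum_{w,a}\varepsilon_{wa}(g)\rho_w\delta_a .
\]
The relation $y_\pp x_\pp=x_\pp^{\mathrm{N}\pp}y_\pp$, with $\rho(x_\pp)=\omega$ and $\mathrm{N}\pp\equiv1\bmod 3$, gives $\lambda\xi(y_\pp)=(\rho(y_\pp)-1)v_\pp$. Thus $N_\pp(v)=0$. Lemma \ref{cocycles}(ii) gives $N_0(v)=0$. If $r(D)\ge2$, the kernel of $N$ is therefore a direct summand of rank at least $3$, and \eqref{dims} proves the first claim.

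Now identify $v\in\FF_3^{\mathcal A}$ with a homomorphism $\xi:G_K\to\FF_3$ unramified outside $3D$. If $v_\pp=0$, then $\xi$ is unramified at $\pp$ and $N_\pp(v)=\xi(y_\pp)$ modulo $\lambda$. So a counterexample to (a) cuts out an extension forbidden for generic $D$.

Modulo $\lambda$ we have $N_0(v)=\sum\kappa_j\xi(g_j)$. Hence (b) holds if these homomorphisms restrict onto $H^1(K_\lambda,\FF_3)$. By Poitou--Tate duality, their image in the sum of the local $H^1$ at the primes dividing $3D$ is its own orthogonal complement. If the restriction were not onto, this image would contain a nonzero element supported at $\lambda$. It would come from a nonzero $\xi$ that is trivial at every $\pp\mid D$, which is again forbidden.
\end{proof}

\section{A formula for the $k$-th digit}\label{digit}

A \emph{grid} is a product $P=P_1\times\dots\times P_t$ of disjoint sets of $n$ primes, each contained in one nonzero class modulo $3$. We take $\Sigma=\bigcup P_i$ and use one presentation of $G_\Sigma$ for all the integers $D=p_1\cdots p_t$ with $(p_i)\in P$. Order in any way the two primes above each split prime. This identifies the rows and columns of all the matrices $N(D)$, so a row vector $u$ and a column vector $v$ make sense on the whole grid.

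For $k\ge2$, $u\in W_{k-1}$ and $v\in V_{k-1}$, choose lifts with $\tilde uN\equiv0$ and $N\tilde v\equiv0$ modulo $\lambda^{k-1}$, and put
\[
\langle u,v\rangle_k=\lambda^{1-k}\,\tilde uN\tilde v\bmod\lambda .
\]
This is bilinear and independent of the lifts. It vanishes if $u\in W_k$.

Fix $k\ge3$ and a set $J\subset\{1,\dots,t\}$ with $t\in J$ and $|J|=k+1$. Fix the $p_i$ with $i\notin J$, and let the others vary in $P_J=\prod_{i\in J}P_i$. A function on $P_J$ is \emph{simple} if it is determined by $O_t(1)$ functions, each taking $O_t(1)$ values and each independent of at least one variable. A \emph{cylinder intersection} is a set $\bigcap_{i\in J}C_i\subset P_J$, where membership in $C_i$ does not depend on $p_i$. A simple function is constant on each part of a partition of $P_J$ into $O_t(1)$ cylinder intersections.

A \emph{$J$-word} at a point of $P_J$ is a word $b=b_0\cdots b_k$ made of exactly one prime of $K$ above each $p_i$, $i\in J$, in any order. Put
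\[
\mu(b)=\varepsilon_{b_0\cdots b_{k-1}}(y_{b_k})\bmod3,\qquad
A_{u,v}(b)=\sum_{j\in\ZZ/(k+1)}u_{b_j}(v_{b_{j-1}}-v_{b_j}),
\]
and define a function on $P_J$ by
\[
\Phi_{J,u,v}=\sum_{\substack{b\text{ a $J$-word}\\ b_k\mid p_t}}\mu(b)\,A_{u,v}(b).
\]
It involves only the Frobenius elements above $p_t$. In this section we prove:

\begin{Prop}\label{formula}
The matrix $N\bmod\lambda^{k-1}$ is simple. On the set where $u\in W_{k-1}$ and $v\in V_{k-1}$, the difference $\langle u,v\rangle_k-\Phi_{J,u,v}$ agrees with a simple function.
\end{Prop}

We need the following form of reciprocity. In it the pattern of the word $b$ is fixed and the primes vary.

\begin{Lem}\label{cyclic}
For a $J$-word $b$, the function $\mu(b_0b_1\cdots b_k)-\mu(b_1\cdots b_kb_0)$ is simple.
\end{Lem}

\begin{proof}
The map $s\mapsto s-1$ is a homomorphism from $R/R^3[R,F]$ to $\rr/(I\rr+\rr I)$, and it sends $s_\pp$ to $\theta_\pp$. By Lemma \ref{presentation},
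\[
\sum_\pp\theta_\pp=\big(s_0(g_1,\dots,g_4)-1\big)+f,\qquad f\in I\rr+\rr I .
\]
This is a single identity for the whole grid. Take the coefficient of $b$. By \eqref{theta}, on the left we get the function in the lemma.

Modulo $3$, the series $s_0-1$ is a fixed series in the $g_j-1$ with no constant or linear term. Its coefficient is thus a fixed polynomial in the $\varepsilon_w(g_j)$, for proper subwords $w$ of $b$. It is simple.

For $f$ we use \eqref{ideal}. The factor $\gamma_\pp(w_1,w_3)$ does not depend on the variables belonging to the letters of $w_2$ other than $\pp$, and there is at least one such letter. The factor $\varepsilon_{w_2}(\theta_\pp)$ does not depend on the variables belonging to $w_1w_3$, which we may assume nonempty. So $\varepsilon_b(f)$ is simple too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
Modulo $\lambda^k$, only the words $wa$ of length at most $k$ contribute to \eqref{rows}, and their coefficients matter only modulo $3^k$. The $\kappa_j$ and $\delta_{z_j}$ are simple, being determined by the classes $p_i\bmod 9$ and the action of $x_{z_j}$ on each $p_i^{1/3}$. A coefficient $\varepsilon_{wa}(g_j)$ involves at most $k$ of the variables. The same holds for $\varepsilon_{wa}(y_\pp)$, unless $wa\pp$ is a $J$-word, and in that case $\rho_w=\lambda^{k-1}$. Hence $N\equiv N'+\lambda^{k-1}N''\bmod\lambda^k$, where $N'$ is simple and
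\[
uN''v=\sum_{b\text{ a $J$-word}}\mu(b)\,u_{b_k}(v_{b_{k-1}}-v_{b_k}).
\]
Choose $\tilde u,\tilde v$ as functions of $N\bmod\lambda^{k-1}$. Then $\langle u,v\rangle_k-uN''v$ is simple. Finally, use Lemma \ref{cyclic} to rotate each $b$ in $\mu(b)$ until its last letter lies above $p_t$. The sum becomes $\Phi_{J,u,v}$ plus a simple function.
\end{proof}

\section{Equidistribution of $\Phi_{J,u,v}$}

Write $\bar u_\pp=u_{\bar\pp}$ and $\bar v_\pp=v_{\bar\pp}$. A \emph{quadruple} consists of primes $a,b,c,d$ of $K$ dividing $D$ and lying above four different rational primes. For a quadruple put
\begin{align*}
B_k(u,v)&=(u_a-u_b)(v_c-v_d)-(-1)^k(v_a-v_b)(u_c-u_d),\\
\Delta_k(u,v;a,b,c,d)&=B_k(u,v)+(-1)^kB_k(\bar u,\bar v).
\end{align*}
Let $J$ and $k$ be as in Section \ref{digit}. We call $(J,u,v)$ \emph{active} if $\Delta_k\ne0$ for some quadruple lying above the $p_i$, $i\in J$, with $d\mid p_t$. We call a grid \emph{$\eta$-random} if
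\begin{equation}\label{random}
\Big|\sum_{p\in C}\omega^{\Phi_{J,u,v}(p)}\Big|\le\eta\,|P_J|
\end{equation}
for all active $(J,u,v)$ and all cylinder intersections $C\subset P_J$. We will show that most choices of $P_t$ give such a grid.

\begin{Prop}\label{equi}
Given $t$ and $\eta>0$, the following holds for all large $n$. Fix $P_1,\dots,P_{t-1}$ and the class of $P_t$ modulo $3$. There is a Galois extension $L/\QQ$ containing $K$, unramified outside $3$ and $P_1\cup\dots\cup P_{t-1}$, with $[L:K]$ a power of $3$ bounded in terms of $t$ and $n$, that has the following property.

Let $H$ be the coset of $\Gal(L/K)$ in $\Gal(L/\QQ)$ given by the class of $P_t$. There is a set $\mathcal B\subset H^n$, stable under $\Gal(L/\QQ)$-conjugation in each coordinate, with $|\mathcal B|\le\eta|H|^n$, such that the grid is $\eta$-random whenever $(\operatorname{Frob}_q)_{q\in P_t}\notin\mathcal B$.
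\end{Prop}

We first evaluate $A_{u,v}$, extended linearly, on a Lie bracket.

\begin{Lem}\label{bracket}
Let $\Lambda=[[\cdots[a,b],\cdots],c]$ be a left-normed bracket of $k\ge3$ distinct letters, beginning with $a,b$ and ending with $c$. Let $d$ be a further letter. Then $A_{u,v}(\Lambda d)=-B_k(u,v)$.
\end{Lem}

\begin{proof}
For a word, let $\alpha$ be the value of $u$ at its first letter and $\beta$ the value of $v$ at its last letter. Let $\phi$ be the sum of $v_eu_{e'}$ over its pairs of consecutive letters $ee'$. Extend these linearly. The coefficients of a bracket sum to zero, so the terms $u_ev_e$ cancel and
\[
A_{u,v}(\Lambda d)=\phi(\Lambda)+\beta(\Lambda)u_d+v_d\,\alpha(\Lambda).
\]
For a bracket $M$ of length at least two and a letter $e$, we have
\[
\alpha([M,e])=\alpha(M),\qquad\beta([M,e])=-\beta(M),\qquad\phi([M,e])=\beta(M)u_e-v_e\alpha(M).
\]
Therefore $\alpha(\Lambda)=u_a-u_b$, $\beta(\Lambda)=(-1)^k(v_b-v_a)$ and $\phi(\Lambda)=-\beta(\Lambda)u_c-v_c\alpha(\Lambda)$. Substituting gives the result.
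\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
Let $G'=F'/R'$ be the group attached to $P_1\cup\dots\cup P_{t-1}$, and let $G'_j$ be the image of $F'_j$. Take for $L$ the fixed field of $G'_t$. This subgroup is characteristic, so $L$ is Galois over $\QQ$.

Fix an active $(J,u,v)$, and put $J'=J\setminus\{t\}$ and $\Gamma=G'/G'_{k+1}$. Let $\iota$ be a complex conjugation. For $g\in F'$, let $T(g)$ be the vector of the $\varepsilon_w(g)\bmod3$, where $w$ runs over the $J'$-words at all points of $P_{J'}$. These words have length $k$.

Killing the generators above $P_t$ gives a map $F\to F'$ that lifts $G_\Sigma\to G'$ and preserves these coefficients. We may thus regard the $y_\qq$, for $\qq$ above $P_t$, as elements of $F'$. The function $\Phi=\Phi_{J,u,v}$ is linear in the vectors $T(y_\qq)$. Let $\sigma_q\in H$ be the Frobenius at the chosen place over the first prime $\qq$ above $q$. Up to conjugation in $\Gamma$, we have
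\begin{equation}\label{lifts}
y_\qq\mapsto\sigma_q,\quad y_{\bar\qq}\mapsto\iota\sigma_q\iota^{-1}\quad(q\text{ split}),\qquad\qquad y_\qq\mapsto\sigma_q^2\quad(q\text{ inert}).
\end{equation}
Call a tuple $(\sigma_q)\in H^n$ \emph{bad} if \eqref{random} fails for some $C$ and some elements of $F'$ satisfying \eqref{lifts} up to conjugation in $\Gamma$. We bound the proportion of bad tuples in three steps.

\medskip
\emph{Step 1: the choice of lifts.} Let $g\in F'$ and $h\in F'_k$. Suppose that the image of $g'\in F'$ in $\Gamma$ is conjugate to that of $gh$. As $h$ is central modulo $F'_{k+1}$, we have $g'\in fgf^{-1}hR'F'_{k+1}$ for some $f\in F'$. Hence
\[
T(g')-T(gh)\in T(fgf^{-1})-T(g)+T(\rr'),
\]
where $\rr'$ is the ideal attached to $R'$. The vector $T(fgf^{-1})$ depends only on $f$ modulo $F'_k$, and $|F'/F'_k|\le3^{O_t(n^{k-1})}$. By \eqref{ideal}, the space $T(\rr')$ has dimension $O_t(n^{k-1})$, because each parameter $\gamma_\pp(w_1,w_3)$ is indexed by at most $k-1$ letters. So $T(g')-T(gh)$ lies in a set of size $3^{O_t(n^{k-1})}$ that does not depend on $h$.

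\medskip
\emph{Step 2: moving the Frobenius.} Choose a quadruple $(a,b,c,d)$ showing that $(J,u,v)$ is active. Conjugating all four primes changes $\Delta_k$ only by a sign, so we may assume $d=\qq$. Complete $a,b,\dots,c$ to the pattern of a $J'$-word. For $p'\in P_{J'}$ let $h(p')\in F'_k$ be the left-normed commutator of the corresponding generators. Its expansion is $1+\Lambda$ modulo $I^{k+1}$, with $\Lambda$ as in Lemma \ref{bracket}. Define $\bar h(p')$ in the same way from the conjugate primes.

The element $\iota x_\pp\iota^{-1}$ lies in an inertia group above $\bar\pp$ and multiplies $p^{1/3}$ by $\omega^{-1}$. So it equals $x_{\bar\pp}^{-1}$ modulo $G'_2$. In $\Gamma$, commutators of length $k$ are central and multilinear on $G'/G'_2$. It follows that
\[
\iota h(p')\iota^{-1}=\bar h(p')^{(-1)^k}\quad\text{in }\Gamma .
\]

Fix any tuple $(\sigma_q)$ and lifts satisfying \eqref{lifts} exactly. Choose exponents $e(p',q)\in\{0,1,2\}$ independently and uniformly, and multiply $\sigma_q$ by $h_q=\prod_{p'}h(p')^{e(p',q)}$. In the split case, we obtain lifts for the new tuple by multiplying $y_\qq$ by $h_q$ and $y_{\bar\qq}$ by $\bar h_q^{(-1)^k}$. In the inert case we multiply $y_\qq$ by both. In either case Lemma \ref{bracket} shows that $\Phi(p',q)$ changes by
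\[
-e(p',q)\,\Delta_k(u,v;a,b,c,d).
\]
For these lifts, the $n^{k+1}$ values of $\Phi$ are therefore independent and uniform in $\FF_3$.

\medskip
\emph{Step 3: counting.} By Step 1, any other choice of lifts adds to $\Phi$ one of $3^{O_t(n^k)}$ functions, from a list independent of the exponents. There are at most $2^{(k+1)n^k}$ cylinder intersections. For each function on the list and each $C$, Hoeffding's inequality bounds the probability that \eqref{random} fails by $4\exp(-\eta^2n^{k+1}/4)$. Multiplication by the $h_q$ preserves the uniform measure on $H^n$. So the proportion of bad tuples is at most
\[
\exp\big(O_t(n^k)-\eta^2n^{k+1}/4\big).
\]
The bad set is stable under $\Gal(L/K)$-conjugation in each coordinate. Making it stable under $\Gal(L/\QQ)$ multiplies its size by at most $2^n$. Let $\mathcal B$ be the union of the resulting sets over the $O_t(1)$ active triples. Its proportion is at most $\eta$ for large $n$.
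\end{proof}

\section{Proofs of the main theorems}

Both theorems are trivial for bounded $t$, so we assume that $t$ is large.

\subsection{Degenerate vectors}

For a row vector $u$, let $Y_k(u)$ be the space of column vectors $v$ for which $\Delta_k(u,v;a,b,c,d)=0$ for all quadruples. We call $u$ \emph{nonconstant} if the coordinates $u_\pp$, $\pp\mid D$, are not all equal. Put
\[
e_k(u)=\dim V_{k-1}-\dim\big(V_{k-1}\cap Y_k(u)\big).
\]

\begin{Lem}\label{degenerate}
\begin{enumerate}
\item[(i)] If $3\le k\le t-1$ and $v\notin Y_k(u)$, then $(J,u,v)$ is active for some $J$ of size $k+1$.
\item[(ii)] If $D$ is good, all but at most three elements of $W_1$ are nonconstant.
\item[(iii)] If $D$ is good, $u$ is nonconstant and $k\ge2$, then $e_k(u)+e_{k+1}(u)\ge\dim W_{k+1}-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Take a quadruple with $\Delta_k\ne0$. Exchanging $a$ with $b$, or $c$ with $d$, or $(a,b)$ with $(c,d)$, changes $\Delta_k$ at most by a sign. So if one of the four primes lies above $p_t$, we can move it to the last place. Otherwise we take $\qq\mid p_t$ and use
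\[
\Delta_k(u,v;a,b,c,d)=\Delta_k(u,v;a,b,c,\qq)-\Delta_k(u,v;a,b,d,\qq).
\]
In both cases we find a quadruple with $d\mid p_t$ and $\Delta_k\ne0$. Any $J$ containing its four indices will do.

(ii) By condition (b), an element of $W_1$ with all $u_\pp=0$ is zero. So the elements with all $u_\pp$ equal form a space of dimension at most one.

(iii) Let $v\in Y_k(u)\cap Y_{k+1}(u)$. Adding $\Delta_k$ and $\Delta_{k+1}$ gives, for every quadruple,
\[
(u_a-u_b)(v_c-v_d)=(\bar v_a-\bar v_b)(\bar u_c-\bar u_d).
\]
As $u$ is nonconstant, there are $a\mid p$ and $b\mid p'$ with $p\ne p'$ and $u_a\ne u_b$. The identity then shows that on the primes dividing $D/pp'$, the vector $v$ is a multiple of $\bar u$ plus a constant. By condition (a), restriction to these primes is injective on $V_1$. Hence $V_1\cap Y_k(u)\cap Y_{k+1}(u)$ has dimension at most $2$. Its intersection with $V_{k+1}$ has codimension at most $e_k(u)+e_{k+1}(u)$ in $V_{k+1}$. Now apply \eqref{dims}.
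\end{proof}

\subsection{The corank on a random grid}

\begin{Prop}\label{grid}
If $\eta$ is small enough in terms of $t$, then in any $\eta$-random grid the proportion of points with $D$ good and $r(D)\ge2$ is $O(t^23^{-t/2})$.
\end{Prop}

\begin{proof}
Write $\EE$ for the average over the grid. Fix $u$ and $3\le k\le t-1$. Let $f$ be a function of $N\bmod\lambda^{k-1}$ with $0\le f\le O_t(1)$. We claim that
\begin{equation}\label{step}
\EE\big[f\,\one_{u\in W_k}\,3^{e_k(u)}\big]\le\EE\big[f\,\one_{u\in W_{k-1}}\big]+O_t(\eta).
\end{equation}
An element of $W_k$ pairs trivially with $V_{k-1}$. By orthogonality of characters,
\[
\one_{u\in W_k}\,3^{e_k(u)}\le\frac{\one_{u\in W_{k-1}}}{|V_{k-1}\cap Y_k(u)|}\sum_{v\in V_{k-1}}\omega^{\langle u,v\rangle_k}.
\]
The terms with $v\in Y_k(u)$ have total absolute value at most $\one_{u\in W_{k-1}}$. For each of the $O_t(1)$ other column vectors $v$, choose $J$ by Lemma \ref{degenerate}(i) and fix the primes outside $J$. By Proposition \ref{formula}, the term belonging to $v$, multiplied by $f$, is a bounded simple function times $\omega^{\Phi_{J,u,v}}$. Its average is $O_t(\eta)$ by \eqref{random}. This proves \eqref{step}.

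Put $M_k=\EE[\one_{\rm good}|W_k|]$. We iterate \eqref{step}, starting from the highest level, and sum over the nonconstant $u$. For $\eta$ small and $2\le k<l\le t-1$ this gives
\begin{equation}\label{iterate}
\EE\Big[\one_{\rm good}\sum_{\substack{u\in W_l\\ \text{nonconstant}}}3^{e_{k+1}(u)+\dots+e_l(u)}\Big]\le M_k+\tfrac13 .
\end{equation}

First take $l=k+2$. By Lemma \ref{degenerate}(ii) and (iii), the inner sum is at least $(|W_l|-3)|W_l|/3$. The Cauchy--Schwarz inequality gives $M_{k+2}^2-3M_{k+2}\le3M_k+1$, and so
\[
M_{k+2}\le3+\sqrt{3M_k+1}.
\]
Thus $M_k\le16U$ with $U\ge1$ implies $M_{k+2}\le16\sqrt U$. Trivially $M_2\le3^{2t+1}$. Hence $M_{k_0}\le48$ for $k_0=2+2\lceil\log_2(2t+1)\rceil$.

Now take $k=k_0$ and $l=t-1$. Suppose that $D$ is good and $r(D)\ge2$. All the $W_j$ then have dimension at least $2$, by Proposition \ref{reduction}. So $W_{t-1}$ contains a nonconstant $u$, and $e_j(u)+e_{j+1}(u)\ge1$ for all $j\ge 2$. By \eqref{iterate}, the proportion of such $D$ is at most
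\[
49\cdot3^{-\lfloor(t-1-k_0)/2\rfloor}=O(t^23^{-t/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\eta\le3^{-t}$ as in Proposition \ref{grid}, and then $n$ as in Proposition \ref{equi}. Choose $n$-element subsets $P_i\subset Q_i$ independently and uniformly. A uniform point of the resulting grid is a uniform point of $\prod Q_i$.

Given $P_1,\dots,P_{t-1}$, the field $L$ has degree $O_t(1)$ and $\log|\operatorname{disc}L|=O_t(\log y)$. If $Z$ is large in terms of $t$, Lemma \ref{cheb} shows that the Frobenius elements of $P_t$, listed in random order, lie in $\mathcal B$ with probability at most $2\eta$. Otherwise the grid is $\eta$-random. Generic integers are good, so Proposition \ref{grid} finishes the proof.
\end{proof}

\subsection{Integers ordered by size}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $D=p_1\cdots p_t$ with $p_1<\dots<p_t$, and fix the class of each $p_i$ modulo $3$. By Landau's theorem for primes in progressions, the number of such $D\le X$ is asymptotic to
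\begin{equation}\label{landau}
\frac{X(\log\log X)^{t-1}}{2^t\,(t-1)!\,\log X}.
\end{equation}

Fix a large $Z$. Almost all of these $D$ satisfy
\begin{equation}\label{spaced}
p_1>Z,\qquad p_{i+1}>p_i^{2Z}\quad(1\le i<t).
\end{equation}
Indeed, we may assume $p_t>X^{1/2t}$. There are then $O_t(X/(p_1\cdots p_{t-1}\log X))$ choices of $p_t$. A failure of \eqref{spaced} confines one of $p_1,\dots,p_{t-1}$, given the others, to a range in which $\sum1/p=O_{t,Z}(1)$. This saves a factor $\log\log X$.

Cut the positive reals into the intervals $[2^{j/t},2^{(j+1)/t})$. Consider the boxes $\prod Q_i$, where $Q_i$ consists of the primes of the prescribed class in one interval, that contain some $D\le X$ satisfying \eqref{spaced}. They are disjoint and consist of integers at most $2X$. By \eqref{landau}, it suffices to prove the bound in each of them. For $Z$ large Theorem \ref{thm2} applies. It remains to show that $D$ fails to be generic with probability $O(t^23^{-m})$ in such a box.

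Choose $p_1,p_2,\dots$ in turn, and for split $p_l$ choose a prime $\pp_l$ above it at random. Given the earlier choices, Lemma \ref{cheb} shows the following, with errors tending to zero as $Z\to\infty$.
\begin{enumerate}
\item[($\alpha$)] Take one nontrivial cubic Dirichlet character modulo $9$ and one modulo each earlier split prime. Their values at $p_l$ are independent and uniform.
\item[($\beta$)] If $p_l$ is split, the cubic residue symbols modulo $\pp_l$ of $3,p_1,\dots,p_{l-1}$ are independent and uniform.
\end{enumerate}

Suppose that genericity fails for the pair $p_i,p_j$. The characters of $G_K$ that cut out the forbidden extensions form, with zero, a vector space stable under complex conjugation. This space contains an eigenvector, so one of two cases occurs.

In the first case, some integer $a=3^{e}p_i^{e'}p_j^{e''}\ne1$, with exponents in $\{0,1,2\}$, is a cube modulo all the other split $p_l$. Let $s$ be the largest index with $p_s\mid a$, or $0$ if there is none. Each condition with $l>s$ has probability $1/3$ by ($\beta$). The conditions with $l<s$ prescribe values of independent characters at $p_s$, and we apply ($\alpha$). The total probability is $O(3^{-m})$.

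In the second case, some nontrivial cubic Dirichlet character modulo $9p_ip_j$ is trivial at all the other $p_l$. It is a product of powers of the character modulo $9$ and of the residue symbols modulo $\pp_i$ and $\pp_j$, where only split primes occur. Let $s$ be the largest index with $p_s$ dividing the conductor, or $0$ if there is none. We apply ($\alpha$) to the conditions with $l>s$, and ($\beta$) at $p_s$ to those with $l<s$. The total probability is $O(3^{-t})$.

There are $O(t^2)$ choices of $i,j$ and the exponents. This proves the first assertion.

Almost all integers with $t$ distinct prime factors are square-free and prime to $3$. By \eqref{landau}, a proportion $2^{-t}\binom tm$ of them has $m$ split prime factors. Since $\sum_m2^{-t}\binom tm3^{-m}=(2/3)^t$ and $3^{-1/2}<2/3$, the second assertion follows.
\end{proof}

\end{document}
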